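\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dOm}{\partial\Omega}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\cur}[1]{[\![#1]\!]}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\dist}{\mathrm{dist}}

\title{The Payne--Philippin problem in higher dimensions: rigidity of mean convex domains and its failure at conical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Payne and Philippin proved that the disk is the only smooth simply connected planar domain whose first Steklov eigenfunction has a gradient of constant length along the boundary, and asked whether the same is true of balls in higher dimensions. We answer this question affirmatively for all mean convex domains of class $C^{2}$ in any space dimension. It is enough to impose the extra condition at two points, and the conclusion is stable. The proof rests on a sharp isoperimetric bound for the flux of a bounded solenoidal field through a contour drawn on the boundary. We also show that the statement becomes false, even for convex bodies, once the boundary is allowed two conical points.
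\end{abstract}

\section{Introduction}
\label{sec:intro}
An elliptic problem that carries one boundary condition too many is usually solvable only in a very symmetric domain. The model result is Serrin's characterization of balls by the constancy of the gradient of the torsion function along the boundary \cite{serrin,weinberger}. There the boundary is a level set of the solution, and both classical proofs depend on this. Much less is known when the boundary values of the solution are themselves unknown.

A basic example is provided by the Steklov problem
\begin{equation}
\label{steklov}
\Delta u=0\ \text{ in }\Omega,\qquad \frac{\partial u}{\partial n}=\sigma u\ \text{ on }\dOm,
\end{equation}
where $\Omega\subset\R^{d}$ is a bounded domain with outward unit normal $n$. Its first nonzero eigenvalue is
\begin{equation}
\label{rayleigh}
\sigma_{1}=\min\left\{\int_{\Omega}|\nabla v|^{2}dx:\ \int_{\dOm}v\,dS=0,\ \int_{\dOm}v^{2}dS=1\right\},
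\end{equation}
and we call any nontrivial solution of (\ref{steklov}) with $\sigma=\sigma_{1}$ a \emph{first eigenfunction}. In a ball the first eigenfunctions are affine, and therefore satisfy
\begin{equation}
\label{over}
|\nabla u|=\text{const}\ \text{ on }\dOm.
\end{equation}

Payne and Philippin \cite{pp} proved that a simply connected planar domain of class $C^{2}$, in which a first eigenfunction satisfies (\ref{over}), is a disk. They asked whether the result extends to higher eigenvalues, and whether it extends to higher dimensions. The first question was answered negatively by Alessandrini and Magnanini \cite{am1}, by means of complex potentials. The same authors addressed the second question in \cite{am2}, where they characterized balls among contractible domains under an additional integral condition on the eigenfunction\footnote{The condition is $\int_{\dOm}(u-x\cdot\nabla u)u\,dS=0$. By Rellich's identity and the subharmonicity of $|\nabla u|^{2}$, for solutions of (\ref{steklov}), (\ref{over}) it is equivalent to the requirement that $u$ be affine.}. Riemannian versions of these results were studied in \cite{leeseo}. To our knowledge, for $d\ge3$ the question has remained open even for convex domains.

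In this paper we settle it for the following class, which contains all convex domains of class $C^{2}$ as well as domains of complicated topology.
\begin{definition}
A bounded connected open set $\Omega\subset\R^{d}$ is called mean convex if $\dOm$ is of class $C^{2}$ and the sum $H$ of its principal curvatures is nonnegative, the sign being chosen so that $H>0$ for a ball.
\end{definition}
We prove that \emph{a mean convex domain in which a first eigenfunction satisfies (\ref{over}) is a ball}. No further condition is placed on $u$. In fact, we need only that the maximum of $|\nabla u|$ be attained both at a point where $u$ is largest and at a point where $u$ is smallest. We do not resolve the case in which $H$ changes sign.

One source of difficulty is that the problem has many non-spherical solutions that miss only one of the hypotheses. There are smooth mean convex solid tori in which a higher eigenfunction satisfies (\ref{over}). There are also convex spindles, arbitrarily close to a ball and smooth away from two points, in which a \emph{first} eigenfunction satisfies (\ref{over}). Thus, no combination of integral identities and inequalities valid on convex Lipschitz domains can give the result. A proof has to detect the smoothness of $\dOm$ at the extreme points of $u$.

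Our argument converts this local information into a lower bound for the volume. We follow the flux of $\nabla u$ through the part of $\dOm$ where $u>t$. The Steklov condition expresses its rate of change through the size of the contour $\{u=t\}\cap\dOm$, while an isoperimetric inequality bounds the size of the contour from below in terms of the flux. The resulting differential inequality is in the spirit of Talenti's level set method \cite{talenti}, except that the level sets have codimension two. The isoperimetric inequality that we need is derived from Brendle's theorem on minimal hypersurfaces \cite{brendle}. The outcome is that $\Omega$ has at least the volume of a ball of radius $1/\sigma$. For $\sigma=\sigma_{1}$ this is the reverse of Brock's inequality \cite{brock}.

The paper is organized as follows. The flux inequality is proved in Section~\ref{sec:flux}. In Section~\ref{sec:volume} we deduce from it a volume bound valid for every Steklov eigenfunction. The characterization of balls and its stability are obtained in Section~\ref{sec:rigid}, and the non-spherical solutions are described in Section~\ref{sec:examples}. Section~\ref{sec:conc} contains our conclusions. In Appendix~\ref{app:approx} we approximate a mean convex domain by smooth domains with $H>0$, and in Appendix~\ref{app:spindle} we compute the first eigenvalue of a spindle.

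\section{Flux through a boundary contour}
\label{sec:flux}
From now on $d\ge3$ and $k=d-1$. We write $\omega_{j}$ for the volume of the unit ball in $\R^{j}$, $\Hm^{j}$ for the Hausdorff measure, and $\nabla_{T}$ for the tangential gradient on a hypersurface.

The flux of a divergence-free field of length at most one through a closed contour cannot exceed the area of any surface spanning the contour. If the field is defined in a convex set, then Almgren's inequality \cite{almgren} shows that a round contour in a uniform field is optimal. In general the spanning surface has to stay in the domain of the field, and this is where mean convexity enters.

\begin{theorem}
\label{th:flux}
Let $\Omega$ be mean convex. Suppose that $g\in C(\overline\Omega;\R^{d})$ is smooth in $\Omega$, with $\nabla\cdot g=0$ and $|g|\le1$. Then for every $\varphi\in C^{1}(\overline\Omega)\cap C^{\infty}(\Omega)$
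\begin{equation}
\label{flux}
k\omega_{k}^{1/k}\int_{\R}\left|\int_{\dOm\cap\{\varphi>t\}}g\cdot n\,dS\right|^{1-1/k}dt\le\int_{\dOm}|\nabla_{T}\varphi|\,dS.
\end{equation}
\end{theorem}
\begin{proof}
We begin with a single contour on the boundary of a smooth domain.
\begin{lemma}
\label{lem:contour}
Let $D\subset\R^{d}$ be a bounded open set with smooth boundary on which $H>0$. Let $g$ be smooth and divergence-free near $\overline D$, with $|g|\le1$. If $C$ is a relatively open subset of $\partial D$ bounded by a smooth $(k-1)$-dimensional submanifold $\Gamma$, then
\begin{equation}
\label{contour}
k\omega_{k}^{1/k}\left|\int_{C}g\cdot n\,dS\right|^{1-1/k}\le\Hm^{k-1}(\Gamma).
\end{equation}
\end{lemma}
The proof uses three known results, which we state in the form needed here.
\begin{itemize}
\item[(a)] \emph{Interior regularity} \cite{federer,simon}. Away from its boundary, the support of a locally area minimizing integral $k$-current in $\R^{k+1}$ is a smooth minimal hypersurface, except for a relatively closed set of Hausdorff dimension at most $k-7$ (empty if $k<7$).
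\item[(b)] \emph{Boundary regularity} \cite{hardtsimon}. Suppose that the boundary of such a current is a smooth oriented embedded submanifold $\Gamma$ with multiplicity one. Then near each point of $\Gamma$ the support is either a $C^{1}$ hypersurface with boundary $\Gamma$, or a hypersurface without boundary containing $\Gamma$. In the latter case the multiplicities on the two sides of $\Gamma$ are consecutive positive integers.
\item[(c)] \emph{The sharp Sobolev inequality} \cite[Theorem~1]{brendle}. If $\Sigma_{0}\subset\R^{k+1}$ is a smooth minimal hypersurface and $f\ge0$ is Lipschitz with compact support in the interior of $\Sigma_{0}$, then\footnote{The theorem in \cite{brendle} is stated for smooth positive functions on compact submanifolds with boundary. Inequality (\ref{sobolev}) follows by smoothing $f$, applying the theorem to $f+\epsilon$ on a compact piece of $\Sigma_{0}$ containing the support of $f$ in its interior, and letting $\epsilon\to0$.}
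\begin{equation}
\label{sobolev}
k\omega_{k}^{1/k}\left(\int_{\Sigma_{0}}f^{\frac{k}{k-1}}d\Hm^{k}\right)^{1-1/k}\le\int_{\Sigma_{0}}|\nabla_{T}f|\,d\Hm^{k}.
\end{equation}
\end{itemize}
\begin{proof}[Proof of Lemma~\ref{lem:contour}]
We first construct a surface spanning $\Gamma$ in $\overline D$. Let $\varrho$ be the signed distance to $\partial D$, negative in $D$. Since $H>0$, there is $\epsilon>0$ such that $\varrho$ is smooth and $\Delta\varrho>0$ on $\{0\le\varrho\le\epsilon\}$. Put $U=\{\varrho<\epsilon\}$. Among the subsets of $D$ of finite perimeter we minimize
\[
\mathcal P(E)=\Per(E;D)+\int_{\partial D}|\chi_{E}-\chi_{C}|\,dS,
\]
where $\chi_{E}$ on $\partial D$ is understood as a trace. Up to a constant, $\mathcal P(E)$ is the perimeter in $U$ of the union of $E$ with the fixed set $\{y+sn(y):y\in C,\ 0<s<\epsilon\}$. Hence a minimizer $E$ exists, by compactness and lower semicontinuity. We orient $C$ by $n$ and consider the integral current
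\[
T=\cur{C}-\partial\cur{E}.
\]
It is supported in $\overline D$ and has boundary $\cur{\Gamma}$, multiplicity one and mass $\mathcal P(E)$. The flux of $g$ through $\partial\cur{E}$ vanishes, so that
\begin{equation}
\label{calib}
\left|\int_{C}g\cdot n\,dS\right|\le\mathcal P(E).
\end{equation}

Next we show that competitors gain nothing by leaving $\overline D$. Let $w$ be an integer-valued function of bounded variation with compact support in $U$, and let $w^{\rm in}$, $w^{\rm out}$ be its inner and outer traces on $\partial D$. The mass of $\cur{C}-\partial\cur{w}$ equals
\[
\mathcal M(w)=|Dw|(D)+|Dw|(U\setminus\overline D)+\int_{\partial D}|w^{\rm in}-w^{\rm out}-\chi_{C}|\,dS.
\]
The divergence theorem, applied to $|w|\nabla\varrho$ in $U\setminus\overline D$, gives
\[
\int_{\partial D}|w^{\rm out}|\,dS\le\int_{\partial D}|w^{\rm out}|\,dS+\int_{U\setminus\overline D}|w|\Delta\varrho\,dx\le|Dw|(U\setminus\overline D).
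\]
Truncating $w$ to the interval $[0,1]$, we conclude that
\[
\mathcal M(w)\ge|Dw|(D)+\int_{\partial D}|w^{\rm in}-\chi_{C}|\,dS\ge\mathcal P(D\cap\{w\ge1\})\ge\mathcal P(E).
\]
An integral $k$-cycle compactly supported in a ball bounds an integer-valued function of bounded variation compactly supported in the same ball. Therefore $T$ is area minimizing in every ball contained in $U$.

Let $\Sigma$ be the support of $T$. The second alternative in (b) cannot occur, because $T$ has multiplicity one. Hence $\Sigma$ is a $C^{1}$ hypersurface with boundary near $\Gamma$. By (a), there is a compact set $Z\subset\Sigma\setminus\Gamma$ with $\Hm^{k-1}(Z)=0$ such that $\Sigma_{0}=\Sigma\setminus(\Gamma\cup Z)$ is a smooth minimal hypersurface. Moreover, $\Hm^{k}(\Sigma_{0})=\mathcal P(E)$.

It remains to cut off $\Gamma$ and $Z$. For small $\delta>0$ let
\[
f_{1}=\min\{1,\ \delta^{-1}(\dist(\cdot,\Gamma)-\delta^{2})_{+}\}.
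\]
The regularity of $\Sigma$ near $\Gamma$ implies that, as $\delta\to0$,
\[
\int_{\Sigma_{0}}|\nabla_{T}f_{1}|\,d\Hm^{k}\le\frac1\delta\,\Hm^{k}\big(\Sigma\cap\{\dist(\cdot,\Gamma)\le\delta+\delta^{2}\}\big)\to\Hm^{k-1}(\Gamma).
\]
Now cover $Z$ by finitely many open balls $B(x_{i},r_{i})$ with $x_{i}\in Z$ and $\sum r_{i}^{k-1}<\delta$, and let
\[
f_{2}=\min_{i}\,\min\{1,\ r_{i}^{-1}(|x-x_{i}|-r_{i})_{+}\}.
\]
(If $\Gamma$ or $Z$ is empty, the corresponding function is taken to be $1$.) Since $Z$ is at a positive distance from $\Gamma$, the monotonicity formula gives $\Hm^{k}(\Sigma\cap B(x_{i},2r_{i}))\le Kr_{i}^{k}$, with $K$ independent of $i$ and of small $\delta$. Thus $\int_{\Sigma_{0}}|\nabla_{T}f_{2}|\,d\Hm^{k}\le K\delta$.

The product $f=f_{1}f_{2}$ has compact support in $\Sigma_{0}$ and tends to $1$ at every point of $\Sigma_{0}$ as $\delta\to0$. Substituting it into (\ref{sobolev}) we obtain in the limit
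\[
k\omega_{k}^{1/k}\mathcal P(E)^{1-1/k}\le\Hm^{k-1}(\Gamma).
\]
Together with (\ref{calib}) this proves (\ref{contour}).
\end{proof}

We return to the theorem. In Appendix~\ref{app:approx} we construct open sets $D_{j}$ with $\overline{D_{j}}\subset\Omega$, whose boundaries are smooth, satisfy $H>0$ and converge to $\dOm$ in $C^{1}$. Let
\[
\Phi_{j}(t)=\int_{\partial D_{j}\cap\{\varphi>t\}}g\cdot n\,dS.
\]
By Sard's theorem, Lemma~\ref{lem:contour} applies to $C=\partial D_{j}\cap\{\varphi>t\}$ for a.e.\ $t$. The coarea formula then yields
\begin{equation}
\label{fluxj}
k\omega_{k}^{1/k}\int_{\R}|\Phi_{j}(t)|^{1-1/k}dt\le\int_{\partial D_{j}}|\nabla_{T}\varphi|\,dS.
\end{equation}
The fields $g$ and $\nabla\varphi$ are continuous on $\overline\Omega$. Therefore the right-hand side of (\ref{fluxj}) converges to that of (\ref{flux}). For the same reason $\Phi_{j}(t)$ converges to the inner integral in (\ref{flux}) whenever $\dOm\cap\{\varphi=t\}$ has zero area, that is, for all but countably many $t$. Fatou's lemma completes the proof.
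\end{proof}

\section{A lower bound for the volume}
\label{sec:volume}
In this section $u$ is any nontrivial solution of (\ref{steklov}) with $\sigma>0$, and (\ref{over}) is not assumed. Since $\dOm$ is of class $C^{2}$, we have $u\in W^{2,p}(\Omega)$ for all $p<\infty$ \cite[Chapter~2]{grisvard}, and so $u\in C^{1}(\overline\Omega)$. We introduce
\begin{equation}
\label{hpm}
G=\max_{\overline\Omega}|\nabla u|,\qquad h_{+}=\frac{\sigma}{G}\max_{\overline\Omega}u,\qquad h_{-}=-\frac{\sigma}{G}\min_{\overline\Omega}u.
\end{equation}
All three extrema are attained on $\dOm$, because $u$ is harmonic and $|\nabla u|^{2}$ is subharmonic. On the boundary $u$ has zero mean and $\sigma|u|=|\partial u/\partial n|\le G$. Hence $0<h_{\pm}\le1$.

Our bound is expressed in terms of the increasing function
\begin{equation}
\label{Vh}
V(h)=\omega_{k}\int_{0}^{h}\left(\sqrt{1-t^{2}}-\sqrt{1-h^{2}}\right)^{k}dt,\qquad0<h\le1.
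\end{equation}
Geometrically, $2V(h)$ is the volume of the spindle obtained by rotating the minor arc of a unit circle about its chord of length $2h$. In particular, $2V(1)=\omega_{d}$.

\begin{theorem}
\label{th:volume}
If $\Omega$ is mean convex, then
\begin{equation}
\label{volume}
\sigma^{d}|\Omega|\ge\frac{\sigma^{d}}{G^{2}}\int_{\Omega}|\nabla u|^{2}dx\ge V(h_{+})+V(h_{-}).
\end{equation}
\end{theorem}
\begin{proof}
The first inequality is obvious. To prove the second we replace $\Omega$ by $\sigma\Omega$ and $u(x)$ by $\sigma G^{-1}u(x/\sigma)$, which changes none of the terms in (\ref{volume}). We may therefore assume that $\sigma=G=1$. Then $\max u=h_{+}$, and the boundary condition gives
\begin{equation}
\label{tangential}
|\nabla_{T}u|^{2}=|\nabla u|^{2}-u^{2}\le1-u^{2}\quad\text{on }\dOm.
\end{equation}
Let $\mu$ be the image of the surface measure of $\dOm$ under $u$. Consider the flux
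\begin{equation}
\label{Phi}
\Phi(t)=\int_{\dOm\cap\{u>t\}}\frac{\partial u}{\partial n}\,dS=\int_{\dOm\cap\{u>t\}}u\,dS=\int_{(t,\infty)}\tau\,d\mu(\tau).
\end{equation}
We define $r(t)\ge0$ by $|\Phi(t)|=\omega_{k}r(t)^{k}$. On the interval $(0,h_{+})$ the functions $\Phi$ and $r$ are positive and nonincreasing.

Let $\eta$ be a smooth positive function on $\R$ and $\psi$ its primitive. We apply Theorem~\ref{th:flux} with $g=\nabla u$ and $\varphi=\psi(u)$. Changing the variable on the left-hand side of (\ref{flux}) and using (\ref{tangential}) on the right-hand side, we find
\[
k\omega_{k}\int_{-1}^{1}\eta(t)\,r(t)^{k-1}dt\le\int_{\dOm}\eta(u)|\nabla_{T}u|\,dS\le\int_{[-1,1]}\eta(t)\sqrt{1-t^{2}}\,d\mu(t).
\]
Since $\eta$ is arbitrary, this is an inequality between two measures. Hence the density $m(t)$ of the absolutely continuous part of $\mu$ satisfies
\begin{equation}
\label{density}
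\sqrt{1-t^{2}}\;m(t)\ge k\omega_{k}r(t)^{k-1}\quad\text{for a.e.\ }t\in(-1,1).
\end{equation}
On the other hand, differentiation of (\ref{Phi}) gives $k\omega_{k}r(t)^{k-1}r'(t)=-t\,m(t)$ for a.e.\ $t\in(0,h_{+})$. Combining this with (\ref{density}) and dividing by $r(t)^{k-1}>0$, we arrive at
\begin{equation}
\label{ode}
-r'(t)\ge\frac{t}{\sqrt{1-t^{2}}}\quad\text{for a.e.\ }t\in(0,h_{+}).
\end{equation}
The function $r$ is nonnegative and nonincreasing, so that
\[
r(t)\ge-\int_{t}^{h_{+}}r'(\tau)\,d\tau\ge\sqrt{1-t^{2}}-\sqrt{1-h_{+}^{2}},\qquad0<t<h_{+}.
\]
By Fubini's theorem,
\[
\int_{\dOm\cap\{u>0\}}u^{2}dS=\int_{0}^{h_{+}}\Phi(t)\,dt=\omega_{k}\int_{0}^{h_{+}}r(t)^{k}dt\ge V(h_{+}).
\]
The same argument applied to $-u$ bounds the integral over $\dOm\cap\{u<0\}$ from below by $V(h_{-})$. The theorem follows, since $\int_{\Omega}|\nabla u|^{2}dx=\int_{\dOm}u^{2}dS$.
\end{proof}

\begin{remark}
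If $d=2$ and $\dOm$ is connected, then (\ref{density}) holds on $(-h_{-},h_{+})$ without any curvature assumption. Indeed, its right-hand side equals $2$, and a continuous function on a closed curve takes each intermediate value at least twice. Our argument therefore also recovers the planar theorem of \cite{pp}.
\end{remark}

\section{Rigidity of the first eigenfunction}
\label{sec:rigid}
We now place the origin at the barycenter of $\dOm$. Let $B_{R}$ be the ball centered at the origin with $|B_{R}|=|\Omega|$. We measure the deviation of $\Omega$ from this ball by the scale-invariant quantity
\begin{equation}
\label{asym}
\mathcal A(\Omega)=\frac{d+1}{d\,R\,|\Omega|}\int_{\Omega\triangle B_{R}}\big||x|-R\big|\,dx.
\end{equation}
For a domain of class $C^{2}$ it vanishes only if $\Omega=B_{R}$.

The next lemma is Brock's inequality \cite{brock} with a remainder; quantitative forms of that inequality go back to \cite{bdpr}. We include the short proof.
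\begin{lemma}
\label{lem:brock}
$\sigma_{1}R\,(1+\mathcal A(\Omega))\le1$.
\end{lemma}
\begin{proof}
The coordinate functions have zero mean on $\dOm$. Using them in (\ref{rayleigh}) and summing, we get $\sigma_{1}\int_{\dOm}|x|^{2}dS\le d|\Omega|$. By the divergence theorem,
\[
\int_{\dOm}|x|^{2}dS\ge\int_{\dOm}|x|\,x\cdot n\,dS=(d+1)\int_{\Omega}|x|\,dx.
\]
Finally, since $|\Omega\setminus B_{R}|=|B_{R}\setminus\Omega|$,
\[
\int_{\Omega}|x|\,dx=\int_{B_{R}}|x|\,dx+\int_{\Omega\triangle B_{R}}\big||x|-R\big|\,dx=\frac{d\,R\,|\Omega|}{d+1}\,(1+\mathcal A(\Omega)).\qedhere
\]
\end{proof}

We can now prove our main result.
\begin{theorem}
\label{th:main}
Let $\Omega\subset\R^{d}$, $d\ge3$, be mean convex, and let $u$ be a first Steklov eigenfunction of $\Omega$. The following statements are equivalent.
\begin{itemize}
\item[(i)] $\Omega$ is a ball.
\item[(ii)] $|\nabla u|$ is constant on $\dOm$.
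\item[(iii)] The maximum of $|\nabla u|$ over $\dOm$ is attained at some maximum point of $u$ and at some minimum point of $u$.
\end{itemize}
\end{theorem}
\begin{proof}
The first eigenfunctions of a ball are affine, so (i) implies (ii). Clearly (ii) implies (iii).

Assume (iii), and let $x_{+},x_{-}\in\dOm$ be the maximum and the minimum point in question. Both are critical points of the restriction of $u$ to the smooth hypersurface $\dOm$. Hence $\nabla_{T}u(x_{\pm})=0$, and by (\ref{steklov}) and (\ref{hpm})
\begin{equation}
\label{poles}
|\nabla u(x_{\pm})|=\sigma_{1}|u(x_{\pm})|=Gh_{\pm}.
\end{equation}
Thus (iii) says that $h_{+}=h_{-}=1$. Theorem~\ref{th:volume} now gives $\sigma_{1}^{d}|\Omega|\ge2V(1)=\omega_{d}$, that is, $\sigma_{1}R\ge1$. By Lemma~\ref{lem:brock} we have $\mathcal A(\Omega)=0$, and so $\Omega=B_{R}$.
\end{proof}

Since Theorem~\ref{th:volume} does not require (\ref{over}), it also applies when this condition holds only approximately. The resulting estimate involves no a priori bounds on the diameter or on the regularity of the domain.
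\begin{corollary}
\label{cor:stab}
Let $\Omega$ be mean convex, and let $u$ be a nontrivial solution of (\ref{steklov}) with $\sigma>0$. Suppose that for some $a\in[0,1)$
\[
\min_{\dOm}|\nabla u|^{2}\ge(1-a^{2})\max_{\dOm}|\nabla u|^{2}.
\]
Then $\sigma R\ge1-a$. If $\sigma=\sigma_{1}$, then also
\[
\mathcal A(\Omega)\le\frac{a}{1-a}.
\]
\end{corollary}
\begin{proof}
Relation (\ref{poles}) holds at the extreme points of any eigenfunction, with $\sigma$ in place of $\sigma_{1}$. It shows that $h_{\pm}\ge\sqrt{1-a^{2}}\ge1-a$. For $0\le t\le1-a$ we have $\sqrt{1-t^{2}}\ge a$ and
\[
\left(\sqrt{1-t^{2}}-a\right)^{2}\ge(1-a)^{2}-t^{2}.
\]
Therefore
\[
V(h_{\pm})\ge V\big(\sqrt{1-a^{2}}\big)\ge\omega_{k}\int_{0}^{1-a}\left((1-a)^{2}-t^{2}\right)^{k/2}dt=\frac{\omega_{d}}{2}(1-a)^{d}.
\]
The first assertion follows from Theorem~\ref{th:volume}, and the second from Lemma~\ref{lem:brock}.
\end{proof}

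\section{Non-spherical solutions}
\label{sec:examples}
The function $u=x_{d}$ satisfies (\ref{over}) in every domain. It solves (\ref{steklov}) with $\sigma=1$ exactly when
\begin{equation}
\label{normal}
n_{d}=x_{d}\quad\text{on }\dOm.
\end{equation}
This observation shows that two of the hypotheses of Theorem~\ref{th:main} cannot be dropped.

The first example is of a known type, cf.\ \cite{am2}. Let $\Omega$ be the set of points at a distance less than $1$ from a circle of radius $\ell>2$ in the $(x_{1},x_{2})$-plane. At a boundary point $x$ we have $n=x-y$, where $y$ is the nearest point of the circle, and (\ref{normal}) follows. The boundary has $d-2$ principal curvatures equal to $1$, and the remaining one is at least $-1/(\ell-1)$. Hence $H>0$, and the implication (ii)$\Rightarrow$(i) fails for higher eigenvalues in every dimension $d\ge3$. What survives for all eigenvalues is the bound $\sigma R\ge1$ of Corollary~\ref{cor:stab}.

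The second example concerns the first eigenvalue. Writing $x=(x',x_{d})$, we consider the spindles
\begin{equation}
\label{spindle}
\Omega_{a}=\{x\in\R^{d}:(|x'|+a)^{2}+x_{d}^{2}<1\},\qquad0<a<1.
\end{equation}
They are convex, and their boundaries are real analytic except at the two vertices $(0,\pm\sqrt{1-a^{2}})$. Away from the vertices
\begin{equation}
\label{spnormal}
n=\left(\Big(1+\frac{a}{|x'|}\Big)x',\ x_{d}\right),
\end{equation}
so that (\ref{normal}) holds. We prove in Appendix~\ref{app:spindle} that $\sigma_{1}(\Omega_{a})=1$ for all sufficiently small $a$. Consequently $x_{d}$ is a first eigenfunction satisfying (\ref{over}), and Theorem~\ref{th:main} is false for convex Lipschitz domains.

The step that fails is (\ref{poles}): the extreme points of $x_{d}$ are the vertices, and the tangential gradient does not tend to zero there. For the spindles $h_{\pm}=\sqrt{1-a^{2}}$, and both inequalities in (\ref{volume}) become equalities. They are thus the exact comparison shapes behind Theorem~\ref{th:volume}.

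\section{Conclusions}
\label{sec:conc}
We have extended the theorem of Payne and Philippin to mean convex domains in all dimensions. The overdetermined condition forces the domain to have at least the volume of a ball of radius $1/\sigma$, whatever the eigenvalue. For the first eigenvalue, Brock's inequality then leaves the ball as the only possibility. The condition is used at only two points, and the spindles show that the smoothness of the boundary at these points is essential.

Mean convexity was used only in Theorem~\ref{th:flux}, to span a boundary contour by a minimal surface inside the domain. That theorem fails for general domains, since a large flux can pass through the walls of a cavity with a narrow mouth. Whether Theorem~\ref{th:main} holds for all smooth domains remains open.

\appendix
\section{Approximation of a mean convex domain}
\label{app:approx}
Here we construct the sets $D_{j}$ used in the proof of Theorem~\ref{th:flux}. Let $\varrho$ be the signed distance to $\dOm$, negative in $\Omega$. It is of class $C^{2}$ near $\dOm$ \cite[Section~14.6]{gt}, where $|\nabla\varrho|=1$ and $(\nabla^{2}\varrho)\nabla\varrho=0$. Let $\kappa_{i}$ be the principal curvatures at the nearest boundary point. At points of $\Omega$ close to $\dOm$ we have
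\[
\Delta\varrho=\sum_{i=1}^{k}\frac{\kappa_{i}}{1+\varrho\kappa_{i}}=H+\sum_{i=1}^{k}\frac{|\varrho|\kappa_{i}^{2}}{1+\varrho\kappa_{i}}\ge0.
\]
Put $F=\varrho+\epsilon(1+|x|^{2})$. For small $\epsilon>0$ the set $\{F=0\}$ is a $C^{2}$ hypersurface contained in $\Omega$, and it converges to $\dOm$ in $C^{1}$ as $\epsilon\to0$. Its mean curvature $H_{\epsilon}$ satisfies
\[
|\nabla F|^{3}H_{\epsilon}=|\nabla F|^{2}\Delta F-(\nabla^{2}F)\nabla F\cdot\nabla F
=|\nabla F|^{2}(\Delta\varrho+2k\epsilon)-4\epsilon^{2}(\nabla^{2}\varrho)x\cdot x.
\]
The right-hand side is at least $2k\epsilon-O(\epsilon^{2})$, so $H_{\epsilon}>0$ for small $\epsilon$. This strict inequality, and the inclusion of $\{F\le0\}$ in $\Omega$, persist when $F$ is replaced by a sufficiently fine mollification. We take for $D_{j}$ the sets on which such mollifications are negative, along a sequence $\epsilon_{j}\to0$.

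\section{The first eigenvalue of a spindle}
\label{app:spindle}
\begin{theorem}
There is $a_{0}>0$, depending only on $d$, such that $\sigma_{1}(\Omega_{a})=1$ for $0<a<a_{0}$.
\end{theorem}
\begin{proof}
We already know that $1$ is an eigenvalue. By (\ref{rayleigh}) and density, it suffices to show that
\begin{equation}
\label{trace}
\int_{\Omega_{a}}|\nabla v|^{2}dx\ge\int_{\partial\Omega_{a}}v^{2}dS
\end{equation}
for all $v\in C^{\infty}(\R^{d})$ with zero mean on $\partial\Omega_{a}$. The spindle is invariant under the reflections in all coordinate hyperplanes. We split $v$ into $2^{d}$ components, each of which is even or odd in every variable. These components are orthogonal with respect to both quadratic forms in (\ref{trace}), and each has zero mean on the boundary. It is therefore enough to consider one component at a time.

Suppose first that $v$ is odd in some variable $x_{j}$. Then $v=x_{j}w$ with $w$ smooth, and
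\[
|\nabla v|^{2}=x_{j}^{2}|\nabla w|^{2}+\frac{\partial}{\partial x_{j}}(x_{j}w^{2}).
\]
By (\ref{spnormal}) we have $x_{j}n_{j}\ge x_{j}^{2}$ almost everywhere on $\partial\Omega_{a}$. The divergence theorem now gives (\ref{trace}), for every $a\in(0,1)$.

Suppose next that $v$ is even in all variables. The Steklov eigenvalues of the unit ball $B_{1}$ are $0,1,2,\ldots$, and the eigenvalue $1$ belongs to the linear functions. Hence every even function $w\in H^{1}(B_{1})$ satisfies
\begin{equation}
\label{even}
\int_{B_{1}}|\nabla w|^{2}dx\ge2\min_{c\in\R}\int_{\partial B_{1}}(w-c)^{2}dS.
\end{equation}
The radial function of $\Omega_{a}$ is
\[
\rho_{a}(\theta)=\sqrt{1-a^{2}\theta_{d}^{2}}-a|\theta'|,\qquad|\theta|=1,
\]
and it tends to $1$ in the Lipschitz norm as $a\to0$. The odd map $x\mapsto\rho_{a}(x/|x|)\,x$ takes $B_{1}$ onto $\Omega_{a}$, and the Lipschitz constants of this map and of its inverse tend to $1$. Changing variables in (\ref{even}), we obtain the same inequality on $\Omega_{a}$ with $2$ replaced by $2-o(1)$, uniformly over even functions. Since $v$ has zero mean on $\partial\Omega_{a}$, the minimum over $c$ is attained at $c=0$. This proves (\ref{trace}) for small $a$.
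\end{proof}

\end{document}
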